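\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\title[Facets of non-cubic Dirichlet stereohedra]
{On the number of facets of non-cubic Dirichlet stereohedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Vor}{\operatorname{Vor}}

\newtheorem*{Main}{Theorem 1}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\begin{abstract}
Bochi\c{s} and Santos proved that a Dirichlet stereohedron for a non-cubic
crystallographic group in dimension 3 has at most 80 facets, and at most 50
outside a list of nine groups. We give a short proof, which needs neither
diagrams nor a computer and lowers 80 to 70.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a crystallographic group in $\R^3$ and let $P$ be a point. The
Voronoi region $\Vor_{GP}(P)$ of $P$ in its orbit is called a \emph{Dirichlet
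stereohedron} for $G$. The problem of bounding its number of facets is discussed
in the survey \cite{GS}. The earlier results closest to this paper are these:

\begin{itemize}
\item Delone's bound \cite{DS} is $8a+6$, where $a$ is the \emph{number of
aspects} of $G$, the index of its lattice of translations.
\item Engel \cite{Engel} found an example with 38 facets, for a cubic group.
Schmitt \cite{Schmitt} investigated which stereohedra the tetragonal, trigonal,
hexagonal and cubic groups produce.
\item Bochi\c{s} and Santos obtained the sharp bound 18 for groups with
reflections \cite{BS1}. The main theorem of \cite{BS2} bounds all non-cubic
groups by 80, all but four by 70, and all but nine by 50.
\item Sabariego and Santos \cite{SS3,SS4} obtained the bound 92 for cubic groups.
\end{itemize}

The following statement contains the main theorem of \cite{BS2}, with the same
nine exceptions. Groups are taken up to affine conjugacy and named as in
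\cite{ITA}.

\begin{Main}
Let $G$ be a non-cubic crystallographic group in $\R^3$ and let $P$ be any point.
Then $\Vor_{GP}(P)$ has at most 70 facets. It has at most 50 unless $G$ is one of
the nine groups in Table~\ref{T.nine}.
\end{Main}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Aspects & Bound in \cite{BS2} & Bound here & Proved in\\
\hline
$P4_12_12$ & 8 & 64 & 64 & Lemma \ref{L.plane}\\
$Fddd$, $I4_1/a$, $I4_122$, $I\overline{4}2d$ & 8 & 70 & 70 & Lemma \ref{L.parity}\\
$P6_122$, $P6_222$ & 12 & 78 & 68 & Prop. \ref{P.halfturn}\\
$R\overline{3}c$ & 12 & 79 & 69 & Prop. \ref{P.glide}\\
$I4_1/acd$ & 16 & 80 & 70 & Prop. \ref{P.glide}\\
\hline
\end{tabular}
\medskip
\caption{The nine exceptions. In \cite{BS2} the last two are written
$R\overline{3}\frac{2}{c}$ and $I\frac{4_1}{g}\frac{2}{c}\frac{2}{d}$, and
$I4_1/a$ is written $I\frac{4_1}{g}$.}
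\label{T.nine}
\end{table}

The general plan is that of Bochi\c{s} and Santos: cut the orbit into horizontal
layers, and bound the neighbors of $P$ in each layer by superimposing two planar
Voronoi diagrams. Their proof goes on to import the planar bounds from
\cite{BS1}, draw influence regions for four planar groups, and count points in
selected vertical planes for the hardest space groups. Two observations about
reflections take the place of all this.

First, a formula for the distance to a mirror image gives the planar bounds that
we need (Section~\ref{S.planar}). The two-colored tilings used there come from
\cite{BS2}, and the bounds 4, 7 and 11 of Section~\ref{S.rot} are in
\cite{BS1,BS2}. A three-dimensional analogue of Lemmas~\ref{L.nearest}
and~\ref{L.overlap}, proved with dihedral sectors, is in \cite[Section 3]{SS3}.
The bound 7 for $pgg$ is conjectured in \cite{BS2}, and proved there for orbits
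related by the normalizer. Lemma~\ref{L.pgg} proves it for square lattices with no
such hypothesis.

Second, a motion that looks like a reflection from above acts as a true mirror
on the parts of a Voronoi region that lie far enough above or below its base
point. So distant layers contain few neighbors. This handles together the six
groups that the first count leaves open (Section~\ref{S.distant}).

Section~\ref{S.special} treats base points with non-trivial stabilizer (compare
the appendix of \cite{SS3}) and groups with reflections, so that no result of
\cite{BS1,BS2} is assumed. We quote only the classification of crystallographic
groups and basic facts on reflection groups. The finer bounds that \cite{BS1,BS2}
give for many individual groups are not reproved.

\section{A first upper bound}

We write $T$ for the lattice of translations of $G$, $X=GP$ for the orbit and $f$
for the number of facets of $\Vor_X(P)$. A point $Q\in X$ is a \emph{neighbor} of
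$P$ if their regions share a facet. The points $x$ in the relative interior of
that facet are its \emph{witnesses}. They are characterized by
\[
|x-P|=|x-Q|<|x-R|\qquad\text{for all } R\in X\setminus\{P,Q\}.
\]
Screw motions are not counted as rotations or half-turns.

\subsection{Translations and layers}

We begin with Delone's bound, in a form that applies to lattices of any rank.

\begin{Lemma}\label{L.parity}
Let a discrete set $X\ni P$ be invariant under a lattice $L$ of rank $r$.
\begin{itemize}
\item[(i)] If $Q$ is a neighbor of $P$ and $0\ne t\in L$, then
$|\langle Q-P,t\rangle|<|t|^2$ or $Q=P\pm t$.
\item[(ii)] The orbit $P+L$ contains at most $2^{r+1}-2$ neighbors, and any other
$L$-orbit at most $2^r$. So $f\le 8m+6$ if $r=3$ and $X$ consists of $m$ orbits
of $L$.
\end{itemize}
\end{Lemma}

\begin{proof}
A witness satisfies $|x-P|^2\le|x-(P+t)|^2$, strictly unless $Q=P+t$, and
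$|x-Q|^2\le|x-(Q-t)|^2$. The sum of these is $\langle Q-P,t\rangle\le|t|^2$.
Doing the same with $-t$ gives (i). By (i), $P+2L$ contains no neighbor, and $Q$
and $Q+2t$ can both be neighbors only if $Q=P-t$. Counting orbits of $2L$ gives
(ii).
\end{proof}

In particular $f\le38$ if $a\le4$, so from now on $a>4$. Then $G$ is
orthorhombic, tetragonal, trigonal or hexagonal, and we call its principal axis
\emph{vertical}. In the orthorhombic case any of the three axes will do, except
that for a base-centered lattice we take the one normal to the centered faces.
Thus $G$ permutes the horizontal planes. We scale so that the shortest vertical
translation $v$ has length 1. A point $y$ has a horizontal projection $\bar y$ and
a height $h(y)$, with $h(P)=0$.

The elements of $G$ that preserve every height form a normal subgroup $G_0$. It is
a planar crystallographic group, with lattice $T_0$ and $a_0$ aspects. A
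\emph{layer} is an orbit of $G_0$ in $X$. The index $l=[T:T_0+\Z v]$ is 1 for
lattices of types $P$ and $C$, 2 for types $I$ and $F$, and 3 for type $R$.

\begin{Lemma}\label{L.plane}
At most eight neighbors have integer height, and the others have $0<|h|<1$. If
$l=1$ and $X$ consists of $m$ orbits of $T$, of which $m_0$ meet the plane $h=0$,
then $f\le 8+8(m-m_0)\le 8m$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L.parity}(i), every neighbor other than $P\pm v$ has $|h|<1$. The
points of $X$ at height 0 form an orbit of a planar crystallographic group. Their
neighbor graph is a periodic plane graph with all degrees equal, so by Euler's
formula at most six of them are neighbors of $P$. If $l=1$, the $m_0$ orbits
contain only points of integer height, and each of the others has at most eight
neighbors.
\end{proof}

If $P$ has trivial stabilizer, a small displacement of $P$ destroys no neighbor,
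since a witness can move along with its bisector \cite[Lemma 3.1]{SS3}. We may
then take $P$ \emph{generic}, that is, outside any prescribed countable family of
planes. For such a point different layers have different heights, and a half-open
interval of heights of length 1 contains
\[
n=[G:G_0\langle v\rangle]=al/a_0
\]
layers. If no layer other than that of $P$ contains more than $i$ neighbors, then
\begin{equation}\label{E.layers}
f\le 8+2i(n-1).
\end{equation}

\subsection{The groups to be considered}

\emph{From here to the end of Section~\ref{S.distant}, $G$ has no reflections and
$P$ is generic.} The list of space groups \cite{ITA} shows that $G$ falls under
one of the following cases (see also the tables in \cite[Section 1]{BS2}).

\begin{itemize}
\item[(O)] $G$ is orthorhombic, with point group $mmm$ and $a=8$. Here $l=1$
except for $Ibca$ and $Fddd$.
\item[(T)] $G$ is tetragonal, with $a=8$ or 16. Here $n\le4$ except for $P4_122$,
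$P4_12_12$, $I4_122$, $I4_1/a$, $I\overline{4}2d$ and $I4_1/acd$. If $a=16$ then
$G_0$ is $p4$ or $pgg$, and $l=1$ except for $I4_1/acd$.
\item[(H)] $G$ is trigonal or hexagonal, with $a=6$ or 12. If it has no rotation
of order three then $l=1$, and $a=6$ except for $P6_122$ and $P6_222$. The only
group with $l=3$ and $a=12$ is $R\overline{3}c$.
\end{itemize}

\subsection{Orthorhombic groups}

These are settled by the classical argument with midpoints, applied to
inversions.

\begin{Prop}\label{P.ortho}
If $G$ is orthorhombic and $l=1$, then $f\le50$.
\end{Prop}

\begin{proof}
The aspects that fix $v$ form a Klein four-group. Their vertical shifts define a
homomorphism to $\R/\Z$ whose kernel is the point group of $G_0$. The image is
cyclic, so $a_0\ge2$. Hence at most six orbits of $T$ miss the plane $h=0$. One of
them consists of the images of $P$ under the inversions in $G$. We show that it
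contains at most two neighbors, so that $f\le8+5\cdot8+2=50$.

Call the center $o$ of an inversion $g\in G$ \emph{active} if $gP$ is a neighbor.
Then $g$ maps the common facet to itself, so $o$ is a witness. If $g'\in G$ sends
$o$ to an active center, then $P$ is one of the two points of $X$ nearest to
$g'o$. That is, $P\in\{g'P,g'gP\}$, and so $g'\in\{1,g\}$. Therefore active
centers have stabilizers of order two and lie in different $G$-orbits, each made
of $a/2=4$ orbits of $T$. All inversion centers together form $o+\frac12T$, which
is made of eight.
\end{proof}

\section{Mirror tilings. Groups with horizontal rotations}\label{S.planar}

Let $HA$ and $HB$ be orbits, with trivial stabilizers, of a planar
crystallographic group $H$. A pair $(A',B')\in HA\times HB$ \emph{overlaps at $x$}
if $A'$ and $B'$ are the unique points of the two orbits nearest to $x$. Let
$i(HA,HB)$ be the number of $H$-classes of pairs that overlap somewhere.
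Equivalently, it is the number of $B'$ that overlap with $A$. Overlapping is an
open condition, so in bounding this number we may take $A$, $B$ and $x$ generic.

If $H\le G_0$ and $Q$ is a neighbor with $h(Q)\neq0$, then $(\bar P,\bar Q)$
overlaps at the projection of any witness. So, as in \cite[Lemma 1.2]{BS2},
\emph{$HQ$ contains at most $i(H\bar P,H\bar Q)$ neighbors}. The facet between $P$
and $Q$ is not vertical, so we can and always do choose the witness with generic
projection.

\subsection{How two orbits of a rotation group overlap}\label{S.rot}

Let $H$ be of type $p3$, $p4$ or $p6$, or of type $p2$ with a rectangular lattice.
Then $H$ is the orientation-preserving subgroup of a group $W$ generated by the
reflections in the sides of a $k$-gon. This is a triangle in the first three cases
and a rectangle in the last. Its images under $W$ are the \emph{tiles}. Color them
so that adjacent tiles (those with a common side) get opposite colors. Then $H$
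acts simply transitively on the tiles of each color. Points take the color of
their tile.

For a side $e$, let $s_e$ be the reflection in its line and $d_e$ the distance to
that line. For $x$ and $U$ on the same side of the line,
\begin{equation}\label{E.mirror}
|x-s_eU|^2=|x-U|^2+4\,d_e(x)\,d_e(U).
\end{equation}

\begin{Lemma}\label{L.nearest}
Let $x$ be interior to a tile $\Pi$, and let $U$ be the point of $WA$ in $\Pi$. If
$\Pi$ has the color of $A$, the point of $HA$ nearest to $x$ is $U$. Otherwise it
is $s_eU$, where $e$ is a side of $\Pi$ that minimizes $d_e(x)d_e(U)$.
\end{Lemma}

\begin{proof}
A point outside $\Pi$ is separated from $x$ by the line of some side, and
reflecting it in that line brings it closer to $x$. This cannot be done twice in
succession to a nearest point of $HA$, because the result would again be in $HA$.
So a nearest point is $U$ or some $s_eU$, according to the color of $\Pi$. Now use
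\eqref{E.mirror}.
\end{proof}

\begin{Lemma}\label{L.overlap}
$i(HA,HB)$ is at most $k$ if $A$ and $B$ have opposite colors, and at most
$1+\binom k2$ if they have the same color.
\end{Lemma}

\begin{proof}
If the colors are opposite, Lemma~\ref{L.nearest} puts the two points of an
overlapping pair in adjacent tiles, which leaves $k$ classes.

Suppose the colors agree. The pairs within one tile form one class. Any other pair
overlaps at a point $x$ of the opposite color, which we can move by $H$ into a
fixed tile $\Pi$. The pair is then $(s_eU,s_{e'}V)$ with $e\ne e'$, where $U$ and
$V$ are the points of $WA$ and $WB$ in $\Pi$. We have
$d_e(x)d_e(U)<d_{e'}(x)d_{e'}(U)$ and $d_{e'}(x)d_{e'}(V)<d_e(x)d_e(V)$.
Multiplying,
\begin{equation}\label{E.ratio}
\frac{d_e(U)}{d_e(V)}<\frac{d_{e'}(U)}{d_{e'}(V)}.
\end{equation}
This does not involve $x$, so at most one of $(e,e')$ and $(e',e)$ occurs.
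\end{proof}

Thus a layer contains at most 4 neighbors if $G_0$ is $p3$, $p4$ or $p6$, and at
most 7 if it is a rectangular $p2$. A group of type $pgg$ contains a rectangular
$p2$ with index two and acts simply transitively on all its tiles. Its layers
contain at most $7+4=11$ neighbors.

\subsection{How two orbits of a square $pgg$ overlap}

\begin{Lemma}\label{L.pgg}
Let $G_0$ be of type $pgg$ with square tiles, and let $A$ and $B$ be generic
points of a tile $\Pi$. Then $i(G_0A,G_0B)\le7$. If the sides of $\Pi$ nearest to
$A$ and to $B$ are perpendicular, then $i(G_0A,G_0B)\le6$.
\end{Lemma}

\begin{proof}
Put the origin at the center of $\Pi$ and write $-e$ for the side opposite to $e$.
The element of $G_0$ that moves $\Pi$ across $e$ is the glide reflection
$g_e(y)=s_e(-y)$, and $g_e^{-1}=g_{-e}$. Let $g_0$ be the identity, $U=-A$ and
$V=-B$.

Every class of overlapping pairs has a member that overlaps at a generic
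$x\in\Pi$. Apply Lemma~\ref{L.nearest} to the two $p2$-orbits that make up $G_0A$.
It shows that the point of $G_0A$ nearest to $x$ is either $A$ or $g_eA=s_eU$,
with $e$ minimizing $d_e(x)d_e(U)$. The same holds for $B$. So the pair is
$(g_eA,g_{e'}B)$, where each index is a side or 0. We call $(e,e')$ its label.

Let $\alpha$, $\beta$ and $\gamma$ be the sides nearest to $U$, $V$ and $x$. We
claim that
\begin{equation}\label{E.sides}
e\ne0\quad\Longrightarrow\quad
\langle x,U\rangle>0,\qquad \gamma\ne-\alpha,\qquad e\in\{\alpha,\gamma\},
\end{equation}
and likewise for $e'$, $V$ and $\beta$. The first assertion follows from
$|x-U|<|x-s_eU|<|x+U|$. It implies the second, since points in opposite quarters
of $\Pi$ (as cut by the diagonals) have negative inner product. The third is clear
if $\gamma=\alpha$. If $\gamma\perp\alpha$, both factors of $d_e(x)d_e(U)$ are
smaller at $\gamma$ than at $-\alpha$, and smaller at $\alpha$ than at $-\gamma$.
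This proves the claim. In particular, $e\ne-\alpha$ and $e'\ne-\beta$.

The labels $(e,e)$, including $(0,0)$, give one class. The labels $(0,e)$ and
$(-e,0)$ give the same class, so those with exactly one zero give at most four. It
remains to count the labels made of two different sides. For these,
\eqref{E.sides} says that $\gamma\notin\{-\alpha,-\beta\}$,
$e\in\{\alpha,\gamma\}$ and $e'\in\{\beta,\gamma\}$.
\begin{itemize}
\item If $\alpha\perp\beta$, then $\gamma\in\{\alpha,\beta\}$ and the label must
be $(\alpha,\beta)$. The total is at most $1+4+1=6$.
\item If $\alpha=\beta$, then $\{e,e'\}=\{\alpha,\gamma\}$ with
$\gamma\perp\alpha$. By \eqref{E.ratio} each of the two possible $\gamma$ gives at
most one label. The total is at most $1+4+2=7$.
\item If $\alpha=-\beta$, then $\gamma\perp\alpha$. The convex set where
$\langle x,U\rangle$ and $\langle x,V\rangle$ are both positive misses the line
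through the midpoints of $\alpha$ and $\beta$, so only one $\gamma$ can occur.
This leaves the labels $(\alpha,\beta)$, $(\alpha,\gamma)$ and $(\gamma,\beta)$.
Moreover, neither $(0,\alpha)=(0,-\beta)$ nor $(-\alpha,0)$ occurs, so one of the
four classes above is absent. The total is at most $1+3+3=7$.\qedhere
\end{itemize}
\end{proof}

\subsection{Tetragonal, trigonal and hexagonal groups}

\begin{Prop}\label{P.most}
We have $f\le50$ for the tetragonal groups with $n\le4$, and $f\le48$ for the
trigonal and hexagonal groups other than $R\overline{3}c$, $P6_122$ and $P6_222$.
\end{Prop}

\begin{proof}
In the tetragonal case $a_0=al/n\ge2$. The group $G_0$ has no reflections and is
normalized by a planar rotation of order four. So its lattice is square and its
type is $p2$, $p4$ or $pgg$. Hence \eqref{E.layers} holds with $i=7$, and
$f\le8+14\cdot3=50$.

In the other case, suppose first that $G$ has a rotation of order three. Then
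$G_0$ is $p3$ or $p6$, and \eqref{E.layers} with $i=4$ gives $f\le8n$. By (H),
$n\le al/3\le6$. If there is no such rotation, then $l=1$ and $a=6$, and
Lemma~\ref{L.plane} applies.
\end{proof}

Eleven groups escape Propositions~\ref{P.ortho} and~\ref{P.most}. Five of them
make up the first two rows of Table~\ref{T.nine}, where $a=8$ and Delone's bound
is already 70. The other six are the subject of the next section.

\section{Distant layers. The six remaining groups}\label{S.distant}

\begin{Lemma}\label{L.side}
Let $x$ be a witness for a neighbor $Q$ with $h(Q)\ne0$, and let $R\in\{P,Q\}$.
Then $|h(x)-h(R)|\le\frac12$. Suppose that $g\in G$ acts on horizontal projections
as the reflection in a vertical plane $M$, and that
\[
|h(x)-h(gR)|\le|h(x)-h(R)|.
\]
Then $x$ and $R$ lie on the same side of $M$.
\end{Lemma}

\begin{proof}
By genericity neither $x$ nor $R$ lies on $M$. If one of the assertions failed,
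one of $R+v$, $R-v$ and $gR$ would be strictly closer to $x$ than $R$ is.
\end{proof}

\subsection{Groups with vertical glide reflections}

The groups $Ibca$, $R\overline{3}c$ and $I4_1/acd$ have $G_0$ of types $pgg$, $p3$
and $pgg$, and $n=4$, 12 and 8, respectively. In all three, the vertical plane
over each side of each tile is the plane of a glide reflection with vector $v/2$.
(These glide reflections belong to the subgroups $Pcc2$ and $P3c1$.) In $I4_1/acd$
the tiles are squares, and the vertical line through the center of each is the
axis of a quarter-turn screw motion with vector $v/4$. See \cite[Nos. 73, 167,
142]{ITA}.

\begin{Lemma}\label{L.tiles}
In these groups, a neighbor $Q$ with $|h(Q)|\ge\frac12$ lies over the tile of
$\bar P$ or over an adjacent tile. If $|h(Q)|\ge\frac34$, it lies over the tile of
$\bar P$.
\end{Lemma}

\begin{proof}
Suppose that $R\in\{P,Q\}$ has $|h(x)-h(R)|\ge\frac14$. For each side of the tile
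of $\bar R$, the glide reflection over that side or its inverse satisfies the
hypothesis of Lemma~\ref{L.side}. Hence $\bar x$ lies in the tile of $\bar R$.

If $|h(Q)|\ge\frac12$, this applies to at least one of $P$ and $Q$. By
Lemma~\ref{L.nearest}, the other lies over the tile of $\bar x$ or over an
adjacent one. If $|h(Q)|\ge\frac34$, it applies to both, since both are within
$\frac12$ of $x$ in height.
\end{proof}

\begin{Prop}\label{P.glide}
We have $f\le50$ for $Ibca$, $f\le69$ for $R\overline{3}c$ and $f\le70$ for
$I4_1/acd$.
\end{Prop}

\begin{proof}
The glide reflections shift the layers by $\frac12$. So there are $n-2$ layers
with $0<|h|<\frac12$, and $n$ layers with $\frac12\le|h|<1$.

For $Ibca$, the former contain at most 11 neighbors each. A layer has one point
over each tile, so by Lemma~\ref{L.tiles} the latter contain at most 5 each. Thus
$f\le8+2\cdot11+4\cdot5=50$.

For $R\overline{3}c$, a layer has one point over each triangle of one color, and a
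shift by $\frac12$ changes that color. Five layers have a height
$z\in(0,\frac12)$. For each of them, the layers at $z$ and $z-\frac12$ contain at
most $4+3$ neighbors together, by Lemma~\ref{L.overlap}. Those at $z+\frac12$ and
$z-1$ contain at most $1+3$, by Lemma~\ref{L.tiles}. The layers at $\pm\frac12$
contain at most 3 each. Thus $f\le8+5\cdot11+6=69$.

For $I4_1/acd$, consider the points of $X$ over the tile of $\bar P$, one in each
layer. The screw motion raises such a point by $\frac14$ and turns its nearest
side through a right angle. The six layers with $0<|h|<\frac12$ are the two at
$\pm\frac14$ and four others, spaced $\frac14$ apart. In the first two, and in two
of the other four, the nearest side is perpendicular to that of $\bar P$. By
Lemma~\ref{L.pgg} these six layers contain at most $4\cdot6+2\cdot7=38$ neighbors.
By Lemma~\ref{L.tiles}, the four layers with $\frac12\le|h|<\frac34$ contain at
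most 5 each, and the four with $\frac34\le|h|<1$ at most one each. Thus
$f\le8+38+20+4=70$.
\end{proof}

\subsection{Groups with horizontal half-turns}

The groups $P4_122$, $P6_122$ and $P6_222$ have $l=1$, and $n=8$, 12 and 6,
respectively. They contain half-turns with axes parallel to vectors of $T_0$. The
heights of these axes, which we call \emph{levels}, form an arithmetic progression
of difference $1/n$. Exactly one layer lies between two consecutive levels, and
axes at consecutive levels are not parallel. See \cite[Nos. 91, 178, 180]{ITA}.

\begin{Prop}\label{P.halfturn}
In these groups $f\le5a+8$. That is, $f\le48$ for $P4_122$, and $f\le68$ for
$P6_122$ and $P6_222$.
\end{Prop}

\begin{proof}
Let $Q$ be a neighbor above $P$, with witness $x$; neighbors below $P$ are treated
in the same way. Suppose that a level $c$ satisfies $0<c<c+\frac12<h(Q)$, and let
$M$ be the vertical plane through an axis at that level. Composing the half-turn
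with $v$ gives another one with axis in $M$, at level $c+\frac12$. By
Lemma~\ref{L.side},
\[
c<h(Q)-\tfrac12\le h(x)\le\tfrac12<c+\tfrac12 .
\]
So the lower half-turn brings $P$ closer to $x$ in height, and the upper one does
the same for $Q$. By the same lemma, $P$, $x$ and $Q$ lie on one side of $M$. This
holds equally for every plane $M+t$ with $t\in T_0$. Hence $Q$ lies in the open
strip, between two consecutive such planes, that contains $P$.

An orbit of $T_0$ is a union of rows parallel to $M$, spaced like the planes
$M+t$. At most one row lies in the strip, and by Lemma~\ref{L.parity} it contains
at most two neighbors. If two consecutive levels $c$ can be used, we get two rows
that are not parallel, and so at most one neighbor.

Number the layers consecutively, with $P$ in layer 0. Layer $j$ is separated from
$P$ by $|j|$ levels. So one level $c$ is available if $|j|=n/2+1$, and two
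consecutive ones if $|j|\ge n/2+2$. Each of the $a_0$ orbits of $T_0$ in a layer
therefore contains at most
\begin{itemize}
\item four neighbors, in the $n$ layers with $0<|j|\le n/2$
(Lemma~\ref{L.parity});
\item two neighbors, in the two layers with $|j|=n/2+1$;
\item one neighbor, in the $n-4$ layers with $n/2+2\le|j|<n$.
\end{itemize}
The sum is $5na_0=5a$, and the integer heights add at most 8.
\end{proof}

\section{Special orbits. Groups with reflections}\label{S.special}

Theorem 1 is now proved when $G$ has no reflections and $P$ has trivial
stabilizer. We remove these two assumptions in turn. If the stabilizer has order
$s$, then $X$ consists of $m=a/s$ orbits of $T$.

\begin{Prop}\label{P.special}
If $G$ has no reflections and $s\ge2$, then $f\le4a+6\le70$. Moreover, $f\le48$
unless $G$ is $R\overline{3}c$ or $I4_1/acd$.
\end{Prop}

\begin{proof}
Lemma~\ref{L.parity} gives $f\le8m+6$. This proves the first assertion, and also
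the second unless $s=2$ and $a\in\{12,16\}$. In that case $l=1$, by (T) and (H),
and for $a=12$ Lemma~\ref{L.plane} gives $f\le48$.

Let $a=16$, so that $G_0$ is $p4$ or $pgg$. If the stabilizer is not contained in
$G_0$, then $m_0\ge4$ and Lemma~\ref{L.plane} gives $f\le40$. Otherwise every
point of $X$ lies on a vertical axis of order exactly two. In both $p4$ and $pgg$,
the orbit of such a point is invariant under translation by half a diagonal of the
square cell of $T_0$. So $X$ consists of four orbits of a lattice larger than $T$,
and $f\le38$.
\end{proof}

For the last case we recall some facts on reflection groups
\cite[Ch.~V, \S3]{Bou}. The mirrors of $G$ cut space into closed \emph{chambers}.
The group generated by the reflections permutes the chambers simply transitively,
and each of its orbits meets each chamber exactly once. A chamber is a product of
simplices and a Euclidean space. So it is a polytope with at most six facets, an
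infinite prism over a triangle or rectangle, or a slab.

\begin{Prop}\label{P.reflections}
If $G$ contains a reflection, then $f\le48$ for every $P$.
\end{Prop}

\begin{proof}
Let $C$ be a chamber containing $P$ and let $K$ be its stabilizer in $G$. Then $K$
contains no reflection and $X\cap C=KP$. By \eqref{E.mirror}, the points of $X$
nearest to an interior point of a chamber lie in that chamber. Hence $\Vor_X(P)$
is the union of the pieces $C\cap\Vor_{KP}(P)$, as $C$ ranges over the chambers
containing $P$. Each piece has at most 24 facets, as we see by adding the walls of
$C$ to the neighbors of $P$ in $KP$:
\begin{itemize}
\item If $C$ is bounded, $K$ is finite and embeds in the point group as a subgroup
without reflections, hence a proper one. As $a\le24$, we get $|K|\le12$, and at
most $6+11$ facets.
\item If $C$ is a prism, $K$ acts on its cross-section through a group of order at
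most 8. The kernel consists of translations along the prism. By
Lemma~\ref{L.parity} there are at most $4+8\cdot2$ facets.
\item If $C$ is a slab, the elements of $K$ that preserve each wall form a planar
crystallographic group $K_0$ without reflections, of index at most two. The plane
through $P$ parallel to the walls contains at most six neighbors, as in
Lemma~\ref{L.plane}. The rest of $KP$, if any, is one orbit of $K_0$. If $K_0$ is
$p6$ and acts freely, that orbit contains at most 4 neighbors, by
Lemma~\ref{L.overlap}. Otherwise it consists of at most four orbits of a planar
lattice, and contains at most 16. This gives at most $2+6+16$ facets.
\end{itemize}
So $f\le48$ if $P$ lies in at most two chambers. If it lies in more, it is on two
mirrors and $s\ge4$. For $a\le16$ we then have $m\le4$ and $f\le38$. The only
other non-cubic case is $a=24$, where the lattice is primitive hexagonal. There
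$m\le6$, and Lemma~\ref{L.plane} gives $f\le48$.
\end{proof}

This completes the proof of Theorem 1.

\begin{thebibliography}{10}

\bibitem{BS1} D.~Bochi\c{s} and F.~Santos, On the number of facets of
three-dimensional Dirichlet stereohedra I: Groups with reflections,
\emph{Discrete Comput. Geom.} \textbf{25} (2001), 419--444.

\bibitem{BS2} D.~Bochi\c{s} and F.~Santos, On the number of facets of
three-dimensional Dirichlet stereohedra II: Non-cubic groups,
\emph{Beitr\"age Algebra Geom.} \textbf{47} (2006), 89--120; arXiv:math/0204231.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et
6, Hermann, Paris, 1968.

\bibitem{DS} B.~N.~Delone and N.~N.~Sandakova, Theory of stereohedra,
\emph{Trudy Mat. Inst. Steklov.} \textbf{64} (1961), 28--51.

\bibitem{Engel} P.~Engel, \"Uber Wirkungsbereichsteilungen von kubischer
Symmetrie, \emph{Z. Kristallogr.} \textbf{154} (1981), 199--215.

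\bibitem{GS} B.~Gr\"unbaum and G.~C.~Shephard, Tilings with congruent tiles,
\emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{3} (1980), 951--973.

\bibitem{ITA} Th.~Hahn (ed.), \emph{International Tables for Crystallography,
Vol.~A: Space-Group Symmetry}, 5th ed., Kluwer, Dordrecht, 2002.

\bibitem{SS3} P.~Sabariego and F.~Santos, On the number of facets of
three-dimensional Dirichlet stereohedra III: Full cubic groups,
\emph{Discrete Comput. Geom.} \textbf{40} (2008), 159--189; arXiv:math/0608039.

\bibitem{SS4} P.~Sabariego and F.~Santos, On the number of facets of
three-dimensional Dirichlet stereohedra IV: Quarter cubic groups,
\emph{Beitr. Algebra Geom.} \textbf{52} (2011), 237--263; arXiv:0708.2114.

\bibitem{Schmitt} M.~W.~Schmitt, \emph{On Space Groups and Dirichlet--Voronoi
Stereohedra}, doctoral thesis, Freie Universit\"at Berlin, 2016.

\end{thebibliography}

\end{document}
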